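# THE STEPPING STONE MODEL: GENEALOGIES FROM MEAN COALESCENCE TIMES

Claude

*Autonomous unpublished manuscript*

Zähle, Cox and Durrett proved that, in the stepping stone model on a large two-dimensional torus, the ancestral tree of a finite sample is asymptotically Kingman's coalescent run on a nonlinear clock. We give a short, self-contained proof. The mean coalescence time of two lineages can be written down exactly, and optional stopping of the associated martingale yields the law of the whole tree. A single argument covers the times before and after the lineages have spread over the torus. It also gives an error bound of order $\log\log L/\log L$, uniformly in the colony size and the migration rate.

**1. Introduction.** The variation in a sample of DNA sequences is shaped by the sample's ancestral tree. In a well-mixed population that tree is described by the coalescent of Kingman (1982). When individuals live near their parents, a sample taken from a small region has an excess of recent common ancestors. Zähle, Cox and Durrett (2005), referred to below as ZCD, showed that in two dimensions this effect amounts to a change of clock, and used the result to study linkage disequilibrium and haplotype structure. Our purpose is to give a simpler proof of their theorem.

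The model is the one in ZCD. Each site of the torus $\Lambda(L)=(-L/2,L/2]^2\cap\mathbb Z^2$ carries a colony of $2N$ haploid individuals. Differences of sites are reduced modulo $L$, and $|x|$ is the Euclidean length of $x\in\Lambda(L)$. At rate 1, an individual at $x$ is replaced by the offspring of a parent drawn uniformly from colony $y$, where $y$ has distribution

$$p(x,y)=(1-\nu)\mathbf 1\{x=y\}+\nu q(y-x).$$

Here $\nu\in(0,1]$ is the migration probability, and $q$ is a fixed irreducible, finite range distribution on $\mathbb Z^2$ with $q(0)=0$ and $q(-x)=q(x)$. We take $L$ large enough that the support of $q$ lies in $\Lambda(L)$.

Let $\Sigma$ be the covariance matrix of $q$, and put $\sigma^2=\sqrt{\det\Sigma}$. ZCD work with $\Sigma$ a multiple of the identity, and then our $\sigma^2$ is theirs. Their listed symmetry conditions do not by themselves make $\Sigma$ diagonal, so we allow any $\Sigma$.

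Traced into the past, lineages are random walks on the set of individuals. They move independently until two occupy the same individual, at which point those two merge. Write $\zeta_t$ for the set of lineages at time $t$, and $t_0$ for the coalescence time of a sample of size two. We start from the mean of $t_0$.

THEOREM 1. *For two distinct individuals whose colonies differ by $x$,*

$$\frac{E(2\nu t_0)}{L^2}=2N\nu+\frac{\log(|x|\vee1)}{\pi\sigma^2}+O(1),$$

*where the error is bounded by a constant depending only on $q$.*

Formulas of this kind are classical in population genetics; see Strobeck (1987) and Slatkin (1991). Our proof is a Fourier calculation similar to those in Cox (2010).

Theorem 1 suggests the right clock. Consider $n$ individuals, in colonies $x_1,\dots,x_n$ with

$$L^\beta/\log L\le |x_i-x_j|\le cL^\beta\log L\qquad\text{for } i\ne j.\tag{1.1}$$

At time $t/2\nu$, two of their lineages that have not merged should be at a distance of roughly $\ell(t)$, so their rescaled mean remaining time should be about $L^2m(t)$, where

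$$\ell(t)=(L^\beta\vee\sqrt t\,)\wedge L,\qquad m(t)=2N\nu+\frac{\log\ell(t)}{\pi\sigma^2}.$$

A lifetime is determined by its mean residual life [see Hall and Wellner (1981)]. If the latter equals $L^2m(t)$, the survival function is $e^{-\theta(t)}$, with

$$\theta(t)=\log\frac{m(t)}{m(0)}+\int_0^t\frac{ds}{L^2m(s)}.\tag{1.2}$$

The function $\theta$ is a continuous increasing bijection of $[0,\infty)$. Our main result says that it is the correct clock for the entire tree.

To state the result, number the sampled individuals $1,\dots,n$, and name each lineage after its lowest numbered descendant. Let $S_j/2\nu$ be the time of the $j$th merger, let $J_j$ be the pair of names involved, and set $U_j=\theta(S_j)$. Let $U_j^*$ and $J_j^*$ be the merger times and pairs in Kingman's coalescent, in which every pair of lineages merges at rate 1. Put

$$\varepsilon=\frac{\log\log L}{N\nu+\log L}.$$

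THEOREM 2. *Fix $n\ge2$, $\beta_0\in(0,1]$ and $c>0$. There are constants $C$ and $L_0$, depending only on these parameters and $q$, with the following property. If $L\ge L_0$, $\beta\in[\beta_0,1]$ and (1.1) holds, then for all $N$ and $\nu$, all $j<n$, all pairs $A_1,\dots,A_j$ and all $u_1,\dots,u_j\in[0,\infty]$,*

$$\big|P(J_i=A_i,\ U_i\le u_i\text{ for }i\le j)-P(J_i^*=A_i,\ U_i^*\le u_i\text{ for }i\le j)\big|\le C\varepsilon.$$

The limit theorems of ZCD follow by evaluating $\theta$. Let $D_t$ be the number of lineages in Kingman's coalescent at time $t$, with $D_0=n$.

THEOREM 3. *Fix $n,\beta_0,c$ as above. Let $N$ and $\nu$ vary with $L$ so that $\alpha_L:=2N\nu\pi\sigma^2/\log L\to\alpha\in[0,\infty)$, and put $h_L=(1+\alpha)L^2\log L/(2\pi\sigma^2\nu)$. As $L\to\infty$, uniformly in $\beta_0\le\beta\le\gamma\le1$, $t\ge0$, $1\le k\le n$ and samples satisfying (1.1),*

$$\text{(a)}\qquad P\big(|\zeta_{L^{2\gamma}/2\nu}|=k\big)-P\big(D_{\log((\gamma+\alpha)/(\beta+\alpha))}=k\big)\to0,$$

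$$\text{(b)}\qquad P\big(|\zeta_{L^2/2\nu+h_Lt}|=k\big)-P\big(D_{\log((1+\alpha)/(\beta+\alpha))+t}=k\big)\to0.$$

*Also, uniformly in $t\ge0$ and in samples whose pairwise distances are at least $L/\log L$,*

$$\text{(c)}\qquad P\big(|\zeta_{h_Lt}|=k\big)-P(D_t=k)\to0.$$

Parts (a) and (b) contain Theorem 3 of ZCD, and (c) is their Theorem 2. The case $n=k=2$ of (a) gives their Theorem 1. The same case of (b) gives the limit of Cox and Durrett (2002), in the form quoted in ZCD. For nearest neighbor walks with one individual per site, (a) goes back to Cox and Griffeath (1986) and (c) to Cox (1989).

ZCD first find the limit law of $t_0$, using excursions and local limit estimates up to time $L^2/2\nu$ and the Cox–Durrett theorem afterward. They then pass from two lineages to $n$ separately in the two ranges of time. There are several later treatments of the long time scale in (c). Heuer and Sturm (2013) obtain the partition process for widely spaced samples. Oliveira (2013) treats general graphs by showing that meeting times are almost exponential. Beltrán, Chavez and Landim (2019) use a martingale problem, but their replacement lemma takes the limit law of Cox (1989) as an input.

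Our proof needs no limit law for two lineages, no local limit theorem and no mixing estimate. Beyond Fourier inversion on the torus, it uses only Dynkin's formula, Doob's inequality and optional stopping. Two of its devices are borrowed. Stopping a potential kernel martingale is a standard way to compute planar hitting probabilities [Lawler and Limic (2010)]. The use of an independent third walk to show that lineages are well separated at a merger comes from Cox and Griffeath (1986), Cox (1989), and Lemmas 4.1 and 5.1 of ZCD. The step that shortens the proof, and that we have not seen elsewhere, is Lemma 4.2. It reads off the merger rates of the whole sample from the mean in Theorem 1.

Section 2 records two consequences for genetics. The three theorems are then proved, in order, in Sections 3, 4 and 5.

**2. Applications.** ZCD derive approximations for the following two quantities. Our estimates supply error bounds.

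*Pairwise differences.* Under the infinite sites model with mutation rate $\mu$, the expected number of differences between two sequences is $E(2\mu t_0)$. For distinct individuals whose colonies differ by $x$, Theorem 1 gives

$$E(2\mu t_0)=\frac{\mu L^2}{\nu}\left(2N\nu+\frac{\log(|x|\vee1)}{\pi\sigma^2}+O(1)\right).$$

*Recombination.* If recombination occurs at rate $r>0$ along each lineage, two lineages merge before either recombines with probability $Ee^{-2rt_0}$. Under (1.1), Theorem 2 with $n=2$ gives $P(2\nu t_0>s)=e^{-\theta(s)}+O(\varepsilon)$ for all $s$. Hence, uniformly in $r$,

$$Ee^{-2rt_0}=1-\int_0^\infty\frac r\nu\,e^{-rs/\nu-\theta(s)}\,ds+O(\varepsilon).$$

**3. Proof of Theorem 1.** In this section and the next, time $t$ means time $t/2\nu$ of the original model. A lineage then jumps at rate $1/2\nu$, and its colony performs a random walk with rate $1/2$ and kernel $q$. Constants in this section depend only on $q$, and $C$ may differ between occurrences.

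Let $\psi(\xi)=\sum_yq(y)(1-\cos(\xi\cdot y))$ and $\|\xi\|^2=\xi\cdot\Sigma\xi/\sigma^2$. The unit ball of this norm has area $\pi$. Taylor's formula gives $\psi(\xi)=\sigma^2\|\xi\|^2/2+O(|\xi|^4)$. By irreducibility, $\psi$ has no zero in $[-\pi,\pi]^2\setminus\{0\}$. On that set, therefore,

$$\psi(\xi)\ge\frac{|\xi|^2}{C},\qquad \frac1{\psi(\xi)}=\frac{2}{\sigma^2\|\xi\|^2}+O(1).\tag{3.1}$$

LEMMA 3.1. *The probability that a lineage is in a given colony at time $t>0$ is at most $C/(t\wedge L^2)$.*

PROOF. By Fourier inversion and (3.1), the probability is at most

$$\frac1{L^2}\sum_{k\in\Lambda(L)}e^{-t\psi(2\pi k/L)/2}\le\Big(\frac1L\sum_{i\in\mathbb Z}e^{-ti^2/(CL^2)}\Big)^2\le\Big(\frac1L+\frac C{\sqrt t}\Big)^2.\qquad\square$$

Write $\Delta f(x)=\sum_yq(y-x)(f(y)-f(x))$. The potential kernel of the torus is

$$a(x)=\frac1{L^2}\sum_{k\in\Lambda(L)\setminus\{0\}}\frac{1-\cos(2\pi k\cdot x/L)}{\psi(2\pi k/L)}.$$

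Since $\Delta$ multiplies $\cos(2\pi k\cdot x/L)$ by $-\psi(2\pi k/L)$, we have

$$a(0)=0,\qquad \Delta a(x)=\mathbf 1\{x=0\}-L^{-2}.\tag{3.2}$$

LEMMA 3.2. *For $x\in\Lambda(L)\setminus\{0\}$, $a(x)=(\pi\sigma^2)^{-1}\log|x|+O(1)$.*

PROOF. Put $R=L/|x|\in[1,L]$ and $w(k)=(\|k\|\vee R)^{-2}$. By (3.1),

$$2\pi^2\sigma^2a(x)=\sum_{k\ne0}\frac{1-\cos(2\pi k\cdot x/L)}{\|k\|^2}+O(1)=\sum_{k}w(k)\big(1-\cos(2\pi k\cdot x/L)\big)+O(1),$$

with sums over $\Lambda(L)$. The second equality holds because only the $O(R^2)$ terms with $\|k\|<R$ have changed, and each of them is $O(R^{-2})$.

For $r\ge1$ the ellipse $\|k\|\le r$ contains $\pi r^2+O(r)$ lattice points. It follows that

$$\sum_kw(k)=2\pi\log(L/R)+O(1)=2\pi\log|x|+O(1).$$

It remains to show that the cosine terms sum to $O(1)$. Suppose $|x_1|\ge|x_2|$; otherwise exchange the coordinates. The sum of $e^{2\pi ik_1x_1/L}$ over any interval of integers $k_1$ has modulus at most

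$$\frac1{|\sin(\pi x_1/L)|}\le\frac{L}{2|x_1|}\le R.$$

For fixed $k_2$ and $s>0$, the set $\{k_1:w(k)>s\}$ is an interval, since a norm is convex. Writing $w=\int_0^\infty\mathbf 1\{w>s\}\,ds$, we obtain

$$\Big|\sum_kw(k)e^{2\pi ik\cdot x/L}\Big|\le R\sum_{k_2}\max_{k_1}w(k)\le CR\sum_{k_2\in\mathbb Z}(|k_2|\vee R)^{-2}\le C.\qquad\square$$

Now take two independent lineages, started from distinct individuals. Let $Y_t$ be the difference of their colonies, and let $\tau$ be the first time they occupy the same individual. Define

$$b(x)=a(x)-\nu\mathbf 1\{x\ne0\},\qquad H_t=\big(2N\nu+b(Y_t)\big)\mathbf 1\{\tau>t\}.$$

LEMMA 3.3. *The process $H_t+(t\wedge\tau)/L^2$ is a martingale.*

PROOF. By (3.2) and the symmetry of $q$,

$$\Delta b(x)=\mathbf 1\{x=0\}-L^{-2}+\nu q(x)-\nu\mathbf 1\{x=0\}=p(x,0)-L^{-2}.$$

At total rate $1/\nu$ one of the two lineages jumps, and $Y$ then moves from $x$ to $y$ with probability $p(x,y)$. If $y=0$, the lineages land on the same individual with probability $1/2N$, in which case the new value of $H$ is $0$ instead of $2N\nu$. So before time $\tau$, when $Y_t=x$, the drift of $H$ is

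$$\frac1\nu\Big\{\sum_yp(x,y)\big(b(y)-b(x)\big)-\frac{p(x,0)}{2N}\,2N\nu\Big\}=\Delta b(x)-p(x,0)=-\frac1{L^2}.$$

Dynkin's formula gives the result. $\square$

PROOF OF THEOREM 1. Lemma 3.3 gives $E(t\wedge\tau)=L^2(H_0-EH_t)$. Since $H$ is bounded, $\tau$ has finite mean. Letting $t\to\infty$ yields $E\tau=L^2(2N\nu+b(x))$. Now $\tau$ has the law of $2\nu t_0$, and Lemma 3.2 applies. $\square$

**4. Proof of Theorem 2.** From here on, constants may depend on $q,n,\beta_0,c$, and $L$ is large in terms of these parameters.

We use the usual construction of coalescing walks from independent ones. Run independent lineages $X^1,\dots,X^n$ for all time, starting from the sampled individuals, and let $(\mathcal F_t)$ be their filtration. When two surviving lineages occupy the same individual, discard the one with the larger name.

For a pair $A$ of names, let $\tau_A$ be the first time the two independent walks in $A$ occupy the same individual. It is finite by Theorem 1. With $S_0=U_0=0$, the time $S_{j+1}$ is the minimum of $\tau_A$ over the pairs that survive the $j$th merger. Survivors occupy distinct individuals and jump one at a time, so exactly one pair attains this minimum, and that pair is $J_{j+1}$.

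Fix a pair $A$, and let $Y_t$ and $H_t$ refer to its two walks. We first check that their distance is about $\ell(t)$, even when $t$ is the meeting time of another pair.

LEMMA 4.1. *Let $T$ be a deterministic time, or let $T=\tau_{A'}$ for a pair $A'\ne A$. Then*

$$E\big|\log(|Y_T|\vee1)-\log\ell(T)\big|\le C\log\log L.$$

PROOF. Both logarithms lie in $[0,\log L]$. It therefore suffices to show that, outside an event of probability $C/\log L$,

$$\ell(T)/(\log L)^2\le|Y_T|\le\ell(T)(\log L)^2.\tag{4.1}$$

Let $W^i_t\in\mathbb Z^2$ be the sum of the migration steps of $X^i$ up to time $t$. Then $|Y_t|$ differs from $|Y_0|$ by at most $\sum_{i\in A}|W^i_t|$. Doob's inequality gives

$$P\Big(\max_{s\le t}|W^i_s|\ge r\Big)\le Ct/r^2.\tag{4.2}$$

*Upper bound.* Apply (4.2) with $t=4^kL^{2\beta}$ and $r=2^{k-1}L^\beta\log L$, for $0\le k\le\lceil\log_2L\rceil$. Outside an event of probability $C/\log L$, we get $|W^i_s|\le\ell(s)\log L$ for all $s\le L^2$ and $i\in A$. By (1.1), $|Y_s|\le(c+2)\ell(s)\log L$ for all such $s$. For $s>L^2$ we always have $|Y_s|\le L=\ell(s)$.

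*Lower bound.* Put $t_*=L^{2\beta}/(\log L)^3$, and apply (4.2) with $t=t_*$ and $r=L^\beta/(4\log L)$. Outside an event of probability $C/\log L$, we get $|Y_s|\ge\ell(s)/(2\log L)$ for all $s\le t_*$. This settles the case $T\le t_*$.

For the case $T>t_*$, choose $i\in A$ so that $T$ is determined by the walks other than $X^i$. This is possible because $A'\ne A$. Condition on those other walks. This fixes $T$ and the position of the second member of $A$, and does not affect the law of $X^i$. When $T>t_*$ we have $T\wedge L^2\ge\ell(T)^2/(\log L)^3$. By Lemma 3.1, the conditional probability that $|Y_T|<\ell(T)/(\log L)^2$ is then at most

$$C\,\frac{\ell(T)^2}{(\log L)^4}\cdot\frac{(\log L)^3}{\ell(T)^2}=\frac C{\log L}.\qquad\square$$

The next lemma says that, up to a small error, each surviving pair merges at rate 1 on the clock $\theta$.

LEMMA 4.2. *Let $0\le j\le n-2$, and let $B\in\mathcal F_{S_j}$ be an event on which both members of $A$ survive the first $j$ mergers. Then, uniformly in $B$ and $u\in[0,\infty)$,*

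$$P(B,\ J_{j+1}=A,\ U_{j+1}\le u)=E\big[U_{j+1}\wedge u-U_j\wedge u;\,B\big]+O(\varepsilon).$$

PROOF. Put $I_t=\mathbf 1\{\tau_A>t\}$ and $\delta_t=H_t/m(t)-I_t$. By Lemma 3.2,

$$|\delta_t|\le\frac{C}{m(0)}\Big(1+\big|\log(|Y_t|\vee1)-\log\ell(t)\big|\Big).$$

We also have $m(0)\ge(N\nu+\log L)/C$ and $\delta_{\tau_A}=0$. Lemma 4.1 therefore gives

$$E|\delta_T|\le C\varepsilon\quad\text{whenever $T$ is deterministic or is one of the $\tbinom n2$ times $\tau_{A'}$.}\tag{4.3}$$

By Lemma 3.3 and the independence of the walks, $H_t+L^{-2}\int_0^tI_s\,ds$ is an $(\mathcal F_t)$-martingale. Integrate the deterministic Lipschitz function $1/m$ against it. The product rule shows that

$$M_t=\frac{H_t}{m(t)}+\int_0^t\frac{H_s}{m(s)}\,d\log m(s)+\int_0^t\frac{I_s\,ds}{L^2m(s)}$$

is a martingale. Substituting $H/m=I+\delta$ and using (1.2), we find

$$M_t=\Big(I_t+\int_0^tI_s\,d\theta(s)\Big)+\Big(\delta_t+\int_0^t\delta_s\,d\log m(s)\Big).\tag{4.4}$$

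Let $t=\theta^{-1}(u)$, $S=S_j\wedge t$ and $S'=S_{j+1}\wedge t$. The event $B\cap\{S_j\le t\}$ belongs to $\mathcal F_S$, and $S=S'$ on $\{S_j>t\}$. Optional stopping thus gives $E[M_{S'}-M_S;B]=0$.

On $B$ we have $\tau_A\ge S_{j+1}$, with equality exactly when $J_{j+1}=A$. So on $B$ the first bracket in (4.4) changes between $S$ and $S'$ by

$$-\mathbf 1\{J_{j+1}=A,\ U_{j+1}\le u\}+U_{j+1}\wedge u-U_j\wedge u.$$

Each of $S$ and $S'$ equals $0$, $t$ or one of the $\tau_{A'}$. Hence the change in the second bracket is at most

$$2\Big(|\delta_0|+|\delta_t|+\sum_{A'}|\delta_{\tau_{A'}}|\Big)+\int_0^\infty|\delta_s|\,d\log m(s)$$

in absolute value. The function $\log m$ is nondecreasing, with total increase at most $\log(1/\beta_0)$. By (4.3), the last display has expectation $O(\varepsilon)$. $\square$

PROOF OF THEOREM 2. We use induction on $j$, the case $j=0$ being trivial. Suppose the result holds for some $j\le n-2$, and let

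$$B=\{J_i=A_i,\ U_i\le u_i\text{ for }i\le j\},\qquad F(v)=P(B,\ U_j\le v).$$

Define $B^*$ and $F^*$ in the same way for Kingman's coalescent. The induction hypothesis, with $u_j$ replaced by $u_j\wedge v$, gives $\sup_v|F(v)-F^*(v)|\le C\varepsilon$. (For $j=0$, both functions equal 1.)

We may assume that $A_1,\dots,A_j$ is a possible sequence of mergers and that $A=A_{j+1}$ is one of the $\lambda=\binom{n-j}2$ pairs that survive it. Otherwise both probabilities to be compared vanish. Set

$$G(u)=E\big[U_{j+1}\wedge u-U_j\wedge u;\,B\big]=\int_0^u\big\{F(v)-P(B,\ U_{j+1}\le v)\big\}\,dv.$$

Summing Lemma 4.2 over the surviving pairs gives $P(B,\ U_{j+1}\le v)=\lambda G(v)+O(\varepsilon)$. Thus $G(0)=0$ and $G'=F-\lambda G+O(\varepsilon)$ almost everywhere. We solve this linear equation, noting that $\int_0^ue^{-\lambda(u-v)}dv\le1$, and apply Lemma 4.2 once more:

$$P(B,\ J_{j+1}=A,\ U_{j+1}\le u)=G(u)+O(\varepsilon)=\int_0^ue^{-\lambda(u-v)}F(v)\,dv+O(\varepsilon).$$

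In Kingman's coalescent, the next merger comes after an exponential time of rate $\lambda$ and involves a uniformly chosen pair, independently of that time and of the past. Therefore

$$P(B^*,\ J^*_{j+1}=A,\ U^*_{j+1}\le u)=\int_0^ue^{-\lambda(u-v)}F^*(v)\,dv.$$

The two integrals differ by $O(\varepsilon)$, uniformly in $u$. The case $u=\infty$ follows by taking a limit, and the induction is complete. $\square$

**5. Proof of Theorem 3.** We return to the original time scale for $\zeta$. The event $|\zeta_{s/2\nu}|\le n-j$ is the event $U_j\le\theta(s)$. Summing the estimate of Theorem 2 over the finitely many sequences of pairs gives

$$\sup_{s\ge0}\big|P(|\zeta_{s/2\nu}|=k)-P(D_{\theta(s)}=k)\big|\le C\varepsilon\to0.\tag{5.1}$$

It remains to evaluate the clock. For $\beta\le\gamma\le1$,

$$m(0)=\frac{(\beta+\alpha_L)\log L}{\pi\sigma^2},\qquad m(L^{2\gamma})=\frac{(\gamma+\alpha_L)\log L}{\pi\sigma^2}.$$

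Up to time $L^2$, the integral in (1.2) is at most $1/m(0)\le C/\log L$. After time $L^2$, the function $m$ is constant. Moreover $2\nu h_L=\rho_LL^2m(L^2)$, where $\rho_L=(1+\alpha)/(1+\alpha_L)\to1$. Hence

$$\theta(L^{2\gamma})=\log\frac{\gamma+\alpha_L}{\beta+\alpha_L}+O\Big(\frac1{\log L}\Big),\qquad\theta(L^2+2\nu h_Lt)=\theta(L^2)+\rho_Lt.$$

A sample as in (c) satisfies (1.1) with $\beta=c=1$. In that case $m$ is constant on $[0,\infty)$, and $\theta(2\nu h_Lt)=\rho_Lt$.

In each of (a), (b) and (c), let $s/2\nu$ be the time at which $\zeta$ is observed, and let $u$ be the time at which $D$ is observed. The formulas above show that $e^{-\theta(s)}-e^{-u}\to0$, uniformly in $\beta_0\le\beta\le\gamma\le1$ and $t\ge0$. The death rates of $D$ are distinct integers, so $P(D_u=k)$ is a polynomial in $e^{-u}$. We may therefore replace $\theta(s)$ by $u$ in (5.1), which proves all three statements. $\square$

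## REFERENCES

Beltrán, J., Chavez, E. and Landim, C. (2019). From coalescing random walks on a torus to Kingman's coalescent. *J. Stat. Phys.* **177** 1172–1206. arXiv:1803.03199.

Cox, J. T. (1989). Coalescing random walks and voter model consensus times on the torus in $\mathbb Z^d$. *Ann. Probab.* **17** 1333–1366.

Cox, J. T. (2010). Intermediate range migration in the two-dimensional stepping stone model. *Ann. Appl. Probab.* **20** 785–805.

Cox, J. T. and Durrett, R. (2002). The stepping stone model: New formulas expose old myths. *Ann. Appl. Probab.* **12** 1348–1377.

Cox, J. T. and Griffeath, D. (1986). Diffusive clustering in the two dimensional voter model. *Ann. Probab.* **14** 347–370.

Hall, W. J. and Wellner, J. A. (1981). Mean residual life. In *Statistics and Related Topics* 169–184. North-Holland, Amsterdam.

Heuer, B. and Sturm, A. (2013). On spatial coalescents with multiple mergers in two dimensions. *Theor. Popul. Biol.* **87** 90–104. arXiv:1209.5437.

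Kingman, J. F. C. (1982). The coalescent. *Stochastic Process. Appl.* **13** 235–248.

Lawler, G. F. and Limic, V. (2010). *Random Walk: A Modern Introduction.* Cambridge Univ. Press.

Oliveira, R. I. (2013). Mean field conditions for coalescing random walks. *Ann. Probab.* **41** 3420–3461. arXiv:1109.5684.

Slatkin, M. (1991). Inbreeding coefficients and coalescence times. *Genet. Res.* **58** 167–175.

Strobeck, C. (1987). Average number of nucleotide differences in a sample from a single subpopulation: A test for population subdivision. *Genetics* **117** 149–153.

Zähle, I., Cox, J. T. and Durrett, R. (2005). The stepping stone model. II: Genealogies and the infinite sites model. *Ann. Appl. Probab.* **15** 671–699. arXiv:math/0503512.
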